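\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PT}{\mathbb{P}_{\mathbf{T}}}
\newcommand{\ET}{\mathbb{E}_{\mathbf{T}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ta}{\mathcal{T}_{\alpha}}
\newcommand{\Kc}{\mathbb{K}_c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the quenched scaling limit of critical percolation on Galton--Watson trees}}
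\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the root cluster of critical percolation on a supercritical Galton--Watson tree whose offspring law has finite variance or $\alpha$-stable tails. Archer and Lions proved that, for almost every tree, the cluster conditioned on its exact size or height rescales to the $\alpha$-stable tree in the Gromov--Hausdorff--Prokhorov topology. We give a short proof that treats the two conditionings together and uses no earlier quenched result. The main observation is that resampling the tree above one vertex of generation $k$ changes every quenched probability by an amount exponentially small in $k$. The proof also gives local asymptotics for the size and the height, and allows the tree to have leaves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bT$ be a Galton--Watson tree with law $\bP$, root $\rho$ and mean offspring number $\mu\in(1,\infty)$, and write $\bT_k$ for its $k$th generation. By a theorem of Lyons \cite{Lyons}, its percolation threshold is almost surely $1/\mu$ when it is infinite. We keep each edge independently with probability $1/\mu$ and call $\C$ the cluster of the root. The \emph{quenched} law $\PT$ is the law of this percolation given $\bT$, and the \emph{annealed} law $\P$ is its average over $\bT$. Our standing hypothesis is the following.

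\begin{assumption}\label{assn}
The offspring law of $\bT$ has mean $\mu>1$ and is of one of two types.
\begin{enumerate}[(a)]
\item (Finite variance.) $\bE[|\bT_1|^2]<\infty$. We then put $\alpha=2$.
\item (Stable tails.) $\bP(|\bT_1|\ge x)\sim cx^{-\alpha}$ as $x\to\infty$, for some $c>0$ and $\alpha\in(1,2)$.
\end{enumerate}
\end{assumption}

Under $\P$ the cluster is a critical Galton--Watson tree, so its scaling limit is classical. Let $d$ be its graph distance, $\nu$ its counting measure, $|\C|$ its size and $H(\C)$ its height. There is a constant $\gamma\in(0,\infty)$ such that
\begin{equation}\label{eq:annealed}
\big(\C,\gamma n^{-(1-\frac1\alpha)}d,n^{-1}\nu,\rho\big)\xrightarrow{(d)}\Ta^{=1}\qquad\text{under }\P(\,\cdot\mid|\C|=n),
\end{equation}
where $\Ta^{=1}$ is the $\alpha$-stable tree of unit mass and the topology is the pointed Gromov--Hausdorff--Prokhorov (GHP) one \cite{Aldous,Duquesne}. The main theorem of Archer and Lions \cite{AL} says that this limit, and its analogue for the height, also hold under $\PT$. Our purpose is to give a short proof of that theorem.

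The quenched results involve the almost sure limit
\[
\bW=\lim_{k\to\infty}\bW_k,\qquad \bW_k=\mu^{-k}|\bT_k|.
\]
By the Kesten--Stigum theorem, $\bW>0$ almost surely on the event that $\bT$ is infinite \cite[Chapter 12]{LP}. We first identify the quenched probabilities of the conditioning events.

\begin{theorem}\label{thm:local}
For $\bP$-almost every $\bT$,
\[
\frac{\PT(|\C|=n)}{\P(|\C|=n)}\to\bW\qquad\text{and}\qquad\frac{\PT(H(\C)=n)}{\P(H(\C)=n)}\to\bW .
\]
\end{theorem}

Next comes the scaling limit. We write $\Ta^{H=1}$ for the $\alpha$-stable tree of unit height.

\begin{theorem}\label{thm:main}
Let $\gamma$ be the constant in \eqref{eq:annealed}. For $\bP$-almost every infinite $\bT$, in the pointed GHP topology,
\begin{align*}
\big(\C,\gamma n^{-(1-\frac1\alpha)}d,n^{-1}\nu,\rho\big)&\xrightarrow{(d)}\Ta^{=1}&&\text{under }\PT(\,\cdot\mid|\C|=n),\\
\big(\C,n^{-1}d,(\gamma n)^{-\frac{\alpha}{\alpha-1}}\nu,\rho\big)&\xrightarrow{(d)}\Ta^{H=1}&&\text{under }\PT(\,\cdot\mid H(\C)=n).
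\end{align*}
\end{theorem}

In \cite{AL} the tree is assumed to have no leaves, so it is always infinite and Theorem \ref{thm:main} is exactly the main theorem there. The other two theorems of \cite{AL}, which in that paper are steps towards it, now follow by summation. Let $\Ta^{\ge1}$ and $\Ta^{H\ge1}$ be the stable trees conditioned on having mass, respectively height, at least $1$.

\begin{corollary}\label{cor:geq}
For $\bP$-almost every infinite $\bT$, Theorems \ref{thm:local} and \ref{thm:main} remain true with ``$\ge n$'' in place of ``$=n$'', the limiting trees being $\Ta^{\ge1}$ and $\Ta^{H\ge1}$.
\end{corollary}

\paragraph{Sketch of proof.}
We cut at generation $k\approx(\log n)^2$. A given vertex of $\bT_k$ lies in $\C$ with probability $\mu^{-k}$, so the subtree above it can affect a quenched probability by at most $\mu^{-k}$. By the Efron--Stein inequality, we may therefore average out everything above generation $k$, at a cost smaller than any power of $n$. The events $\{|\C|=n\}$ and $\{H(\C)=n\}$ have polynomially small probabilities, so this cost is negligible even after conditioning on them.

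After averaging, the cluster consists of a small bottom part and independent Galton--Watson trees, one for each of its $Y_k$ vertices in generation $k$. It can reach size or height $n$ by having one large tree and all the others small. It then looks like the large tree, to which the annealed limit theorem applies. There are $Y_k$ choices for this tree and $\ET[Y_k]=\bW_k$, which gives a lower bound for every non-negative test function. A matching upper bound is needed only for the constant function. It comes from a union bound for the height, and from the Otter--Dwass formula for the size.

\paragraph{Relation to earlier work.}
The idea of cutting at a slowly growing generation, where a single vertex carries the large part of the cluster, was used by Michelen \cite{Michelen} and by Archer and Vogel \cite{AV} to estimate $\PT(H(\C)\ge n)$, and in \cite[Section 3]{AL} to estimate $\PT(|\C|\ge n)$. These papers use inclusion--exclusion to reach a sum of independent terms, and then bound its variance. Lemma \ref{lem:average} below extends their variance bound from such sums to arbitrary functions of the cluster. It can also be seen as a form of the observation in \cite{AL} that two independent clusters rarely meet far from the root. The bound \eqref{eq:wide} is taken from \cite[Section 5.4]{AL}, and we repeat its short proof.

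The proof of Theorem \ref{thm:main} in \cite{AL} first finds the quenched limit of the height function and local time of a forest of clusters, which handles the conditionings ``$\ge n$''. It then passes to exact conditioning by cutting the cluster near its top, using the quenched convergence of generation sizes from \cite{AV} and a fine partition of the GHP space. None of these steps is needed here. Our inputs are the Efron--Stein inequality and the classical annealed results in Section \ref{sec:annealed}.

\paragraph{Organisation.}
Section \ref{sec:background} fixes notation and lists the annealed results. Section \ref{sec:first} contains two lemmas on cutting at generation $k$, and Section \ref{sec:cond} proves the results stated above. The Appendix checks the annealed limit for exact height in the stable case.

\section{Background}\label{sec:background}

\subsection{Critical percolation on Galton--Watson trees}

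All discrete trees are rooted plane trees, and $\C$ inherits its ordering from $\bT$. We let $\F_k$ be the sigma-algebra generated by generations $0,\dots,k$ of $\bT$. We write $\C_{[k]}$ for the restriction of $\C$ to these generations and $Y_k=|\C\cap\bT_k|$. Each $u\in\bT_k$ satisfies $\PT(u\in\C)=\mu^{-k}$, so
\begin{equation}\label{eq:meanY}
\ET[Y_k]=\bW_k .
\end{equation}

Under $\P$, the cluster is a Galton--Watson tree whose offspring variable $\xi$ is binomial with parameters $|\bT_1|$ and $1/\mu$. This variable has mean $1$ and takes both values $0$ and $1$ with positive probability. It has finite variance in case (a), and $\P(\xi\ge x)\sim c\mu^{-\alpha}x^{-\alpha}$ in case (b). In particular $\C$ is almost surely finite.

\subsection{The Gromov--Hausdorff--Prokhorov topology}

Let $\Kc$ be the set of pointed compact metric spaces carrying a finite measure, up to isomorphism. To compute the distance $d_{GHP}$ between two of them, embed both isometrically in a common space, add the Hausdorff distance, the Prokhorov distance and the distance between the roots, and take the infimum over embeddings. This makes $\Kc$ a Polish space \cite{ADH}.

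For $s>0$ and $X\in\Kc$, the \emph{dilation} $s\cdot X$ is obtained by multiplying distances by $s$ and masses by $s^{\alpha/(\alpha-1)}$. The map $(s,X)\mapsto s\cdot X$ is continuous. The scaling property of stable trees (see \cite{DLG,DW}) gives
\begin{equation}\label{eq:scaling}
\Ta^{\ge1}\overset{(d)}{=}U^{1-\frac1\alpha}\cdot\Ta^{=1},\qquad \Ta^{H\ge1}\overset{(d)}{=}U'\cdot\Ta^{H=1},
\end{equation}
where $U$ and $U'$ are independent of the trees, with $\P(U\ge u)=u^{-1/\alpha}$ and $\P(U'\ge u)=u^{-1/(\alpha-1)}$ for $u\ge1$.

\subsection{Annealed results}\label{sec:annealed}

Let $(R_N)_{N\ge0}$ be the random walk started at $0$ with steps distributed as $\xi-1$.

\begin{fact}\label{fact:classical}
\begin{enumerate}[(i)]
\item (Otter--Dwass formula \cite{Dwass}.) For $r\ge0$ and $N\ge1$, the probability that $r$ independent copies of the annealed cluster have $N$ vertices in total is $\frac rN\P(R_N=-r)$.
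\item (Local limit theorem \cite[Theorem 4.2.1]{IL}.) There is a bounded continuous function $p$, with $p(0)>0$, such that $\sup_{j\in\mathbb Z}|N^{1/\alpha}\P(R_N=j)-p(jN^{-1/\alpha})|\to0$.
\item (Survival probability \cite{KNS,Slack}.) The sequence $h_n=\P(H(\C)\ge n)$ is asymptotic to a positive multiple of $n^{-1/(\alpha-1)}$.
\end{enumerate}
\end{fact}

Items (i) and (ii) give
\begin{equation}\label{eq:size}
\P(|\C|=n)\sim p(0)\,n^{-1-\frac1\alpha},\qquad \P(|\C|>n)\sim\alpha p(0)\,n^{-\frac1\alpha}.
\end{equation}
If $\varphi$ is the generating function of $\xi$, then $\P(H(\C)=n)=\varphi(1-h_n)-(1-h_n)$. As $s\downarrow0$, the quantity $\varphi(1-s)-(1-s)$ is asymptotic to a positive multiple of $s^\alpha$ \cite[Theorem 8.1.6]{BGT}. By (iii), $\P(H(\C)=n)$ is therefore asymptotic to a positive multiple of $n^{-\alpha/(\alpha-1)}$.

To treat both conditionings at once, we choose one column of the following table and keep it from now on.
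\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & \textbf{Size} & \textbf{Height}\\ \hline
Statistic $S(t)$ of a tree $t$ & $|t|$ & $H(t)$\\
Distance factor $\lambda_n$ & $\gamma n^{-(1-1/\alpha)}$ & $n^{-1}$\\
Mass factor $m_n$ & $n^{-1}$ & $(\gamma n)^{-\alpha/(\alpha-1)}$\\
Exponent $\theta$ & $1+1/\alpha$ & $\alpha/(\alpha-1)$\\
Limit $\T$ & $\Ta^{=1}$ & $\Ta^{H=1}$
\end{tabular}
\end{center}
We write $\Theta_nt\in\Kc$ for the finite tree $t$ with distances multiplied by $\lambda_n$ and counting measure multiplied by $m_n$. We abbreviate $S=S(\C)$ and put $a_n=\P(S=n)$. In both columns,
\begin{equation}\label{eq:orders}
a_n\sim \mathrm{const}\cdot n^{-\theta},\qquad \lambda_n+m_n=O\big(n^{-(1-\frac1\alpha)}\big).
\end{equation}

\begin{fact}\label{fact:annealed}
Under $\P(\,\cdot\mid S=n)$, the space $\Theta_n\C$ converges in law to $\T$.
\end{fact}

For the size this is \eqref{eq:annealed}. For the height it is due to Le Gall \cite{LeGall} when the variance is finite. The stable case is taken as known in \cite{AL}, and we derive it from \cite{DLG} in Appendix \ref{app}.

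If $n'/n\to1$, then $a_{n'}\sim a_n$, and $\Theta_n\C$ is a dilation of $\Theta_{n'}\C$ by a factor tending to $1$. Hence, for every bounded continuous $F:\Kc\to\mathbb R$ and every sequence $s_n=o(n)$,
\begin{equation}\label{eq:shift}
\E\big[F(\Theta_n\C);\,S=n-j\big]=\big(\E[F(\T)]+o(1)\big)a_n\qquad\text{uniformly in }0\le j\le s_n .
\end{equation}

\section{Cutting at generation $k$}\label{sec:first}

The first lemma lets us average over the part of $\bT$ above generation $k$.

\begin{lemma}\label{lem:average}
Let $f$ be a measurable function from plane trees to $[0,1]$, let $k\ge1$, and put $g(t)=\E[f(\C)\mid\C_{[k]}=t]$. Then
\[
\bE\Big[\big(\ET[f(\C)]-\ET[g(\C_{[k]})]\big)^2\Big]\le\mu^{-k}.
\]
\end{lemma}

\begin{proof}
Set $\Phi=\ET[f(\C)]$. Given $\F_k$ and the states of the edges up to generation $k$, the subtrees of $\C$ rooted in generation $k$ are independent copies of the annealed cluster. The conditional expectation of $f(\C)$ is then $g(\C_{[k]})$. Averaging over the states of these edges gives
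\[
\bE[\Phi\mid\F_k]=\ET[g(\C_{[k]})].
\]

Given $\F_k$, the variable $\Phi$ is a function of the independent subtrees of $\bT$ rooted at the vertices $u\in\bT_k$. Replace the subtree at one vertex $u$ by any other tree, and use the same percolation on all other edges. The cluster is unchanged unless $u\in\C$, so $\Phi$ changes by at most $\PT(u\in\C)=\mu^{-k}$. By the Efron--Stein inequality \cite[Corollary 3.2]{BLM}, a function of independent variables that changes by at most $c_i$ when the $i$th variable is changed has variance at most $\sum_ic_i^2$. Thus
\[
\mathbf{Var}(\Phi\mid\F_k)\le|\bT_k|\,\mu^{-2k},
\]
and the right-hand side has mean $\mu^{-k}$.
\end{proof}

The second lemma says that the mean in \eqref{eq:meanY} comes from clusters whose bottom part is small.

\begin{lemma}\label{lem:small}
There is a constant $L\ge1$ such that, $\bP$-almost surely as $k\to\infty$,
\[
\ET\big[Y_k;\,|\C_{[k]}|>k^L\big]\to0\qquad\text{and}\qquad\ET\big[Y_k;\,|\C_{[k]}|\le k^L\big]\to\bW .
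\]
\end{lemma}

\begin{proof}
Fix $q\in(1,\alpha)$, so that $M=\E[\xi^q]<\infty$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Since $x\mapsto x^{q-1}$ is subadditive and concave,
\[
\E[(\xi_1+\dots+\xi_r)^q]=r\,\E[\xi_1(\xi_1+\dots+\xi_r)^{q-1}]\le rM+r\,\E[(\xi_2+\dots+\xi_r)^{q-1}]\le rM+r^q .
\]
As $\E[Y_j]=1$, this gives $\E[Y_{j+1}^q]\le M+\E[Y_j^q]$, and so $\E[Y_j^q]\le1+jM$. By Minkowski's inequality, $\E[|\C_{[k]}|^q]\le(k+1)^q(1+kM)=O(k^3)$. Taking $L=5/(q-1)$, we get
\[
\E\big[Y_k;\,|\C_{[k]}|>k^L\big]\le k^{-5}\,\E\big[|\C_{[k]}|^q\big]=O(k^{-2}).
\]
The series $\sum_k\ET[Y_k;|\C_{[k]}|>k^L]$ therefore has finite mean and converges almost surely. This proves the first limit, and the second follows from \eqref{eq:meanY}.
\end{proof}

\section{Conditioning on the size or the height}\label{sec:cond}

Both theorems follow from the next two propositions.

\begin{proposition}[Lower bound]\label{prop:lower}
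Let $F:\Kc\to[0,1]$ be Lipschitz. Then, $\bP$-almost surely,
\[
\liminf_{n\to\infty}\,a_n^{-1}\,\ET\big[F(\Theta_n\C);\,S=n\big]\ge\bW\,\E[F(\T)].
\]
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
$\bP$-almost surely, $\displaystyle\limsup_{n\to\infty}a_n^{-1}\,\PT(S=n)\le\bW$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:main}, given the two bounds}

Proposition \ref{prop:upper} and the case $F=1$ of Proposition \ref{prop:lower} give Theorem \ref{thm:local}. Dividing, we find that for each Lipschitz $F:\Kc\to[0,1]$, almost surely on $\{\bW>0\}$,
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\ET[F(\Theta_n\C)\mid S=n]\ge\E[F(\T)].
\end{equation}
Fix a countable base of $\Kc$. Almost surely on $\{\bW>0\}$, the bound \eqref{eq:liminf} holds simultaneously for the countably many functions $\min(1,j\,d_{GHP}(\cdot,G^c))$, where $j\ge1$ is an integer and $G$ is a finite union of basic sets. The indicator of any open set $O$ is an increasing limit of such functions, so
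\[
\liminf_{n\to\infty}\PT(\Theta_n\C\in O\mid S=n)\ge\P(\T\in O).
\]
Theorem \ref{thm:main} follows from the Portmanteau theorem.\qed

\subsection{Lower bound: proof of Proposition \ref{prop:lower}}

In this subsection and the next we take $k=k_n=\lceil(\log n)^2\rceil$, with $n$ large. Put
\[
g_n^F(t)=\E\big[F(\Theta_n\C);\,S=n\bigm|\C_{[k]}=t\big].
\]
By \eqref{eq:orders}, $\sum_na_n^{-2}\mu^{-k_n}<\infty$. Lemma \ref{lem:average} and the Borel--Cantelli lemma then show that, $\bP$-almost surely,
\begin{equation}\label{eq:reduction}
\ET\big[F(\Theta_n\C);\,S=n\big]=\ET\big[g_n^F(\C_{[k]})\big]+o(a_n).
\end{equation}
It remains to estimate the deterministic function $g_n^F$. For a possible value $t$ of $\C_{[k]}$, let $r=r(t)$ be its number of vertices in generation $k$. We claim that
\begin{equation}\label{eq:claim}
g_n^F(t)\ge\big(\E[F(\T)]-o(1)\big)\,r(t)\,a_n\qquad\text{uniformly over }|t|\le k^L .
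\end{equation}
Together with \eqref{eq:reduction}, this gives
\[
a_n^{-1}\,\ET\big[F(\Theta_n\C);\,S=n\big]\ge\big(\E[F(\T)]-o(1)\big)\,\ET\big[Y_k;\,|\C_{[k]}|\le k^L\big]-o(1),
\]
and the proposition follows from Lemma \ref{lem:small}.

To prove \eqref{eq:claim}, we may assume $r\ge1$. We work under $\P(\,\cdot\mid\C_{[k]}=t)$, and all estimates are uniform in $t$ and in the index $i$ below. The subtrees $\tau_1,\dots,\tau_r$ of $\C$ rooted in generation $k$ are independent copies of the annealed cluster. Let
\[
b_n=n^{\frac{\alpha-1}{2\alpha}},\qquad s_n=k^Lb_n=o\big(n^{1-\frac1\alpha}\big),\qquad E_i=\{|\tau_j|\le b_n\text{ for all }j\ne i\}.
\]
By \eqref{eq:size}, $E_i$ has probability at least $1-k^L\P(|\C|>b_n)=1-o(1)$. On $E_i$, at most $s_n<n$ vertices of $\C$ lie outside $\tau_i$. We note three consequences.

\begin{enumerate}[(1)]
\item The events $E_i\cap\{S=n\}$, $1\le i\le r$, are disjoint. Indeed, if $E_i$ and $E_j$ both occur with $i\neq j$, then all $r$ subtrees have at most $b_n$ vertices, so $S\le|\C|\le s_n<n$.

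\item On $E_i$, we have $S=n$ if and only if $S(\tau_i)=n-D_i$, where $D_i=|\C\setminus\tau_i|$ for the size and $D_i=k$ for the height. In both cases $0\le D_i\le s_n$ on $E_i$, and the pair $(D_i,\one_{E_i})$ is independent of $\tau_i$.

\item On $E_i$, every vertex outside $\tau_i$ is within distance $s_n$ of the root of $\tau_i$. The inclusion $\tau_i\subset\C$ and \eqref{eq:orders} give $d_{GHP}(\Theta_n\C,\Theta_n\tau_i)\le(2\lambda_n+m_n)s_n=o(1)$. Hence $F(\Theta_n\C)=F(\Theta_n\tau_i)+o(1)$.
\end{enumerate}

We now use (2) and (3), condition on $(\tau_j)_{j\ne i}$, and apply \eqref{eq:shift} to $\tau_i$:
\begin{align*}
\E\big[F(\Theta_n\C);\,S=n,\,E_i\bigm|\C_{[k]}=t\big]
&=\E\big[F(\Theta_n\tau_i)+o(1);\,S(\tau_i)=n-D_i,\,E_i\bigm|\C_{[k]}=t\big]\\
&=\big(\E[F(\T)]+o(1)\big)a_n .
\end{align*}
By (1), the sum of these terms over $i$ is at most $g_n^F(t)$. This proves \eqref{eq:claim}.\qed

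\subsection{Upper bound: proof of Proposition \ref{prop:upper}}

Let $g_n(t)=\P(S=n\mid\C_{[k]}=t)$. By \eqref{eq:reduction} with $F=1$, it is enough to show that $\ET[g_n(\C_{[k]})]\le(\bW+o(1))a_n$ almost surely.

\paragraph{The height.}
If $H(\C)=n$, then one of the subtrees rooted in generation $k$ has height $n-k$. So $g_n(t)\le r(t)a_{n-k}$, and
\[
\ET[g_n(\C_{[k]})]\le\bW_k\,a_{n-k}=(\bW+o(1))a_n .
\]

\paragraph{The size.}
Suppose first that $|t|\le n/2$, and put $N=n-|t|+r\in[n/2,n]$. By Fact \ref{fact:classical}(i),
\[
g_n(t)=\frac rN\,\P(R_N=-r).
\]
By Fact \ref{fact:classical}(ii) and \eqref{eq:size}, this is at most $Kra_n$ for a constant $K$. If moreover $|t|\le k^L$, then $N\sim n$ and $r=o(n^{1/\alpha})$, so it equals $(1+o(1))ra_n$, uniformly in $t$. Consequently
\[
\ET[g_n(\C_{[k]})]\le(1+o(1))\bW_k\,a_n+Ka_n\,\ET\big[Y_k;\,|\C_{[k]}|>k^L\big]+\Delta_n,
\]
where $\Delta_n=\ET[g_n(\C_{[k]});\,|\C_{[k]}|>n/2]$. The middle term is $o(a_n)$ by Lemma \ref{lem:small}.

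For the last term, note that $\bE[\Delta_n]=\P(|\C|=n,\,|\C_{[k]}|>n/2)$. On this event, one of the generations $0,\dots,k$ has at least $n/(2k+2)$ vertices, and each subtree rooted there has size at most $n$. By the branching property and \eqref{eq:size}, for some $c'>0$,
\begin{equation}\label{eq:wide}
\bE[\Delta_n]\le(k+1)\,\P(|\C|\le n)^{n/(2k+2)}\le(k+1)\exp\big(-c'n^{1-\frac1\alpha}/k\big).
\end{equation}
Thus $\sum_n\bE[\Delta_n]/a_n<\infty$, and $\Delta_n=o(a_n)$ almost surely.\qed

\subsection{Proof of Corollary \ref{cor:geq}}

Fix $\bT$ with $\bW>0$ for which $\C$ is $\PT$-almost surely finite and both theorems hold. For $F$ bounded and continuous and $u\ge1$, summing over the value of $S$ gives
\[
\ET\big[F(\Theta_S\C);\,S\ge un\big]=\big(\bW\,\E[F(\T)]+o(1)\big)\sum_{m\ge un}a_m .
\]
The case $F=1$, $u=1$ is the tail asymptotic. Dividing by it and using \eqref{eq:orders}, we see that under $\PT(\,\cdot\mid S\ge n)$ the pair $(S/n,\Theta_S\C)$ converges in law to $(V,\T)$, where $V$ is independent of $\T$ and $\P(V\ge u)=u^{1-\theta}$. Now $\Theta_n\C$ is the dilation of $\Theta_S\C$ by $(S/n)^{1-1/\alpha}$ for the size, and by $S/n$ for the height. The continuous mapping theorem and \eqref{eq:scaling} finish the proof.\qed

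\appendix

\section{The annealed limit for exact height}\label{app}

We prove Fact \ref{fact:annealed} for $S=H$. The starting point is the theorem of Duquesne and Le Gall \cite[Proposition 2.5.2]{DLG}, in its usual GHP form: under $\P(\,\cdot\mid H(\C)\ge n)$, the space $\Theta_n\C$ converges in law to $\Ta^{H\ge1}$. We also use that the root of the stable tree is a leaf and carries no mass. This holds because the coding excursion is positive in the interior of its lifetime.

The height is a continuous function on $\Kc$, and $U'$ in \eqref{eq:scaling} has no atoms. So, given $n\le H(\C)\le(1+\eps)n$, the space $\Theta_n\C$ converges in law to $U'\cdot\T$ conditioned on $U'\le1+\eps$. By a diagonal argument there are $\eps_n\downarrow0$ such that, if $t_n$ has the law of $\C$ given $n\le H(\C)\le(1+\eps_n)n$, then $\Theta_nt_n$ converges in law to $\T$.

Following Geiger and Kersting \cite{GK}, consider the leftmost highest vertex $x_n$ of $t_n$. Let $u_n$ be its ancestor in generation $H(t_n)-n$, and $t_n'$ the subtree rooted at $u_n$. Then $t_n'$ has the law of $\C$ given $H(\C)=n$. To see this, fix $j\geq 0$, condition on generations $0,\dots,j$ of an unconditioned tree, and call $\tau_1,\dots,\tau_r$ the subtrees rooted in generation $j$. The event that the height is $n+j$ and the leftmost highest vertex lies in $\tau_i$ is the product event
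\[
\{H(\tau_l)<n\text{ for }l<i\}\cap\{H(\tau_i)=n\}\cap\{H(\tau_l)\le n\text{ for }l>i\}.
\]
Given this event, $\tau_i$ is conditioned only on having height $n$.

It remains to show that $\Theta_nt_n'$ has the same limit as $\Theta_nt_n$. By Skorokhod's representation theorem, we may assume that $\Theta_nt_n\to\T$ almost surely. We embed all these spaces in one metric space so that the sets, measures and roots converge. Write $d$ for the distance in this space, and $|y|$ for the distance from $y$ to the root of its tree. Then $|x_n|\to1$ and $|u_n|\le\eps_n$. Any $y_n\in t_n\setminus t_n'$ satisfies
\[
d(x_n,y_n)\ge|x_n|+|y_n|-2|u_n| .
\]
So any subsequential limit $(x,y)\in\T^2$ of $(x_n,y_n)$ has $|x|=1$ and $d(x,y)\ge|x|+|y|$. The root of $\T$ therefore lies on the geodesic from $x$ to $y$, and since it is a leaf, it equals $y$. By compactness, $t_n\setminus t_n'$ is contained in a ball around the root whose radius tends to $0$. Its rescaled mass also tends to $0$, because the root of $\T$ is not an atom. Hence $d_{GHP}(\Theta_nt_n,\Theta_nt_n')\to0$, as required.\qed

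\end{document}
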